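\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{{\bf C}}
\newcommand{\T}{{\bf T}}
\newcommand{\dist}{{\rm dist}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\title{A Short Proof of the Davies--Incani Theorem\\
on the Spectra of Large Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Davies and Incani
that the zeros of $\sum_r a_rf_r^n$, and hence the eigenvalues of directed
graphs with long channels, gather on finitely many analytic curves with
analytic densities, isolated limits excepted. The curves are sheets of a
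covering of the circle, and the zeros are fixed points of contractions.
\end{abstract}

\section{Introduction}

Davies and Incani \cite{DI} studied matrices whose graphs consist of fixed
junctions joined by directed channels, and described the spectrum when the
channels are lengthened by a large factor $n$. In this paper we obtain their
main result by a shorter route.

The characteristic polynomials of these matrices have the form
$F_n=\sum_r a_rf_r^n$, and the result concerns arbitrary sums of this kind.
Let $L$ be the set on which the largest of the numbers $|f_r|$ is attained
more than once. Then the zeros of $F_n$ approach $L$ and certain isolated
points; $L$ is made up of finitely many points and analytic curves of finite
length; and along each curve the zeros have a positive, bounded, analytic
density. These assertions are Theorems 7, 8 and 9 and Corollary 10 in the
arXiv version of \cite{DI}. They appear below as Theorems~\ref{location},
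\ref{structure} and \ref{density} and Corollary~\ref{limit}.

The first assertion is easy. In \cite{DI} the second is proved by classifying
the local forms of $L$ and merging overlapping arcs. The third is proved by
applying Rouch\'e's theorem on small contours and fitting together patches
in which the coefficients are almost constant. We make two changes. First,
we delete from $L$ the whole fibres of $g=f_r/f_s$ through the exceptional
points. What remains covers some arcs of the unit circle, so it falls apart
into curves, and the shape of $L$ at the deleted points is never needed.
Second, we put $g=e^{i\zeta}$ along a whole arc and take a logarithm. The
equation $F_n=0$ becomes $\zeta=(2\pi k+h_n(\zeta))/n$, whose right side is
a contraction. This produces all the zeros near the arc at once, one for
each $k$. It also shows that they are simple and counts them with an error
$O(1)$.

The limit set was first found, for polynomials obeying a linear recurrence,
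by Beraha, Kahane and Weiss \cite{BKW}. Sokal \cite{Sokal} gave a simpler
proof for analytic functions, under weaker hypotheses than those used here,
but his theorem does not describe the density. Rigorous counts of the zeros
of related sums, under non-degeneracy or transversality conditions, are
given in \cite{BBCKK} and \cite[Section 4]{Sj}. The usual short route to a
density is to take the Laplacian of $\lim n^{-1}\log|F_n|$; see \cite{Er}.
That route uses the compactness theorem for subharmonic functions and a
computation of the Riesz measure, and it leaves the decomposition of $L$ to
be proved separately. It also counts zeros only with multiplicity, whereas
the limit in \cite{DI} is stated for the set of zeros. We use no potential
theory and no structure theory of analytic sets.

Constants, including those implied by $O(\cdot)$, never depend on $n$.

\section{Zeros of Sums of Powers}

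This section contains all of the analysis, and graphs play no part in it.
The individual devices are not new. The ratio $g$ is used as a local
coordinate in \cite{BKW,DI}. The parametrization by $\arg g$, the formula
for the density and the exponent in the length estimate are in \cite{DI},
and equimodular curves are also traced by means of $\arg g$ in \cite{SS}.
The covering argument is the standard one for proper maps
\cite[Section 4]{Forster}. Fixed point equations are a familiar way to locate
eigenvalues and zeros one at a time; see for example \cite{BGM,HM}. Our
contribution is to reduce the whole theorem to the following two lemmas. We
write $\T$ for the unit circle.

\begin{lemma}\label{cover}
Let $X\subset\C$ be compact, and let $g$ be analytic near $X$ and nowhere
locally constant, with $g(X)\subseteq\T$. Let $E\subseteq X$ be finite, and
suppose that near each point of $X\setminus E$ we have $g'\neq0$ and $X$
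coincides with $\{|g|=1\}$. Then $X$ is the disjoint union of a finite set
$D\supseteq E$ and the ranges of finitely many one-one real-analytic curves
$\tau:(u,v)\to X$ satisfying
\begin{equation}\label{param}
g(\tau(t))=e^{it}.
\end{equation}
Each curve has finite length. Its two ends lie in $D$, and they either
coincide or both lie in $E$.
\end{lemma}

\begin{proof}
The fibres of $g$ in $X$ are compact and discrete, hence finite. So the sets
\[
W=\{1\}\cup g(E),\qquad D=X\cap g^{-1}(W)
\]
are finite. Let $w\in\T\setminus W$. At each preimage of $w$ in $X$ the
function $g$ has an analytic local inverse, which maps the points of $\T$
near $w$ into $X$. Since $X$ is compact, these inverses supply all preimages
in $X$ of points close enough to $w$. Thus $g:X\setminus D\to\T\setminus W$
is a covering with finitely many sheets, possibly none, over each of the
finitely many arcs $\{e^{it}:u<t<v\}$ that make up $\T\setminus W$. A
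covering of an interval is trivial, so the sheets are disjoint one-one
real-analytic curves satisfying (\ref{param}).

Choose $k\geq2$ so that for every $p\in E$ the zero of $g-g(p)$ at $p$ has
order at most $k$. Comparing orders of vanishing gives
$|g-g(p)|^{1-1/k}=O(|g'|)$ near $p$. Since $g(p)\in W$, and $g'\neq0$ on
$X\setminus E$, compactness yields $\dist(g,W)^{1-1/k}\leq C|g'|$ on $X$.
Therefore
\[
|\tau'(t)|=|g'(\tau(t))|^{-1}\leq C\,\dist(e^{it},W)^{1/k-1},
\]
which is integrable over $(u,v)$. Hence $\tau$ has finite length, and so has
limits at both ends. These lie in $D$ by (\ref{param}).

Finally we undo the unnecessary cuts, taking the points $p\in D\setminus E$
in turn. Near $p$ the set $X$ is a single analytic arc
$t\mapsto g^{-1}(e^{it})$, so exactly one curve arrives at $p$ and exactly
one leaves. If these are different curves, shift one parameter by a multiple
of $2\pi$, join the curves through $p$, and delete $p$ from $D$. Afterwards
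any end outside $E$ is both ends of one curve.
\end{proof}

\begin{lemma}\label{contract}
Let $Q=\{\zeta:x_0\leq\Re\zeta\leq x_1,\ |\Im\zeta|\leq\eta\}$, where
$\eta>0$. Let the analytic functions $\phi_n$ converge uniformly on a
neighbourhood of $Q$ to a function $\phi$ without zeros. There is a constant
$M$ such that, for large $n$, the solutions of
\begin{equation}\label{model}
e^{in\zeta}=\phi_n(\zeta)
\end{equation}
in $Q$ are simple and can be labelled $\zeta_k$ by distinct integers $k$ so
that
\[
|\zeta_k-2\pi k/n|\leq M/n .
\]
Every $k$ with $x_0+M/n\leq 2\pi k/n\leq x_1-M/n$ occurs as a label.
\end{lemma}

\begin{proof}
On a slightly larger rectangle write $\phi=e^{ih}$, and for large $n$ put
$h_n=h-i\log(\phi_n/\phi)$, using the principal logarithm. Then
$\phi_n=e^{ih_n}$ and $h_n\to h$ uniformly, so by Cauchy's estimate there is
an $M$ with $|h_n|\leq M$ and $|h_n'|\leq M$ on $Q$. Equation (\ref{model})
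holds if and only if
\[
\zeta=\frac{2\pi k+h_n(\zeta)}{n}
\]
for an integer $k$, which is determined by $\zeta$. On the convex set $Q$
the right side has Lipschitz constant $M/n<1$, so each $k$ gives at most one
solution. The right side also maps $Q$ into the closed disc with centre
$2\pi k/n$ and radius $M/n$. Any solution lies in this disc, and if the disc
is contained in $Q$ then a solution exists by the contraction principle. At
a solution the derivative of $e^{in\zeta}-\phi_n(\zeta)$ is
$i(n-h_n'(\zeta))e^{in\zeta}\neq0$.
\end{proof}

Now let $R\subseteq\C$ be open and connected, let $m\geq2$, and put
\[
F_n(z)=\sum_{r=1}^m a_r(z)f_r(z)^n,
\]
where the $a_r$ and $f_r$ are analytic on $R$ and none vanishes identically.
Quotients are regarded as meromorphic functions. The hypotheses of \cite{DI}
are as follows.
\begin{enumerate}
\item For some $c\in(0,1)$ and some compact $K\subset R$, we have
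$|f_r|<c|f_1|$ on $R\setminus K$ for all $r\neq1$.
\item No quotient $f_r/f_s$ with $r\neq s$ is constant.
\item There are only finitely many points at which three of the $|f_r|$ are
equal.
\end{enumerate}
Define
\[
U_r=\{z\in R:|f_r(z)|>|f_s(z)|\mbox{ for all }s\neq r\},
\]
\[
L=R\setminus\bigcup_r U_r,\qquad Z=\bigcup_r\{z\in U_r:a_r(z)=0\}.
\]
The $U_r$ are disjoint open sets and $R\setminus K\subseteq U_1$, so $L$ is
compact. Let $L_\epsilon$ be its open $\epsilon$-neighbourhood. The first
theorem uses only Hypothesis 1, and its proof is the usual one.

\begin{theorem}\label{location}
If $a_r$ vanishes to order $\nu\geq0$ at $z_0\in U_r$, then every small
enough disc centred at $z_0$ contains exactly $\nu$ zeros of $F_n$, counted
with multiplicity, for all large $n$.

If $B\subset R$ is compact and $\epsilon,\delta>0$, then
$Z\cap(B\setminus L_\epsilon)$ is finite, and for large $n$ every zero of
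$F_n$ in $B\setminus L_\epsilon$ lies within $\delta$ of this finite set. One
may take $B=R$ if there is a constant $C$ such that $|a_r|<C|a_1|$ for all
$r$ outside a compact subset of $R$.
\end{theorem}

\begin{proof}
On $U_r$ we have $F_n/f_r^n\to a_r$ locally uniformly, so the first
statement is Hurwitz's theorem. For the second, cover $B\setminus L_\epsilon$
by finitely many such discs, centred in that set, with radii less than
$\delta$, and meeting $Z$ at most in their centres. Under the last condition
we may enlarge $K$ so that $|F_n/(a_1f_1^n)-1|\leq mCc^n$ outside $K$. Then
$K$ contains $Z$ and, for large $n$, all zeros of $F_n$.
\end{proof}

The compact set $B$ appears in the proof of \cite[Theorem 7]{DI}, though not
in its statement. It cannot be omitted in general: $z^n-e^z$ has a real zero
greater than $n$ for each $n\geq3$, while its coefficients $1$ and $-e^z$
never vanish.

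From now on we assume all three hypotheses. Let $A$ be the set of points at
which some $a_r$ vanishes, or some $(f_r/f_s)'$ with $r\neq s$ vanishes, or
three of the $|f_r|$ are equal.

\begin{theorem}\label{structure}
There is a finite set $D\subseteq L$ such that $L\setminus D$ is the
disjoint union of the ranges of finitely many one-one real-analytic curves
$\tau:(u,v)\to\C$. Each has finite length, a nowhere vanishing derivative,
and the following properties.
\begin{enumerate}
\item For some $r\neq s$ we have $|f_r|=|f_s|$ on the curve, every other
$|f_q|$ is strictly smaller there, and (\ref{param}) holds with $g=f_r/f_s$.
\item Its two ends lie in $D$, and they either coincide or both lie in $A$.
\item It does not meet $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $L$ is compact, Hypotheses 2 and 3 show that $A\cap L$ is finite. The
common zeros of all the $f_q$ lie in $L$, so they too are finite in number.
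Every other point of $L$ belongs to one of the sets
\[
X_{rs}=\{z\in R:|(f_r/f_s)(z)|=1,\ |f_r(z)|=\max_q|f_q(z)|\},\qquad r<s.
\]
These are closed subsets of $L$, and two of them can meet only in $A$. At a
point of $X_{rs}\setminus A$ the function $g=f_r/f_s$ has non-zero
derivative and $|f_r|>|f_q|$ for all $q\neq r,s$. These inequalities persist
nearby, so $X_{rs}$ coincides there with $\{|g|=1\}$. Apply
Lemma~\ref{cover} to each $X_{rs}$ with $E=X_{rs}\cap A$, and let $D$
consist of the points of $L$ on none of the resulting curves.
Differentiating (\ref{param}) shows that $\tau'\neq0$.
\end{proof}

If $m=2$ a curve may pass through a common zero of $f_1$ and $f_2$. We now
cut the curves at these finitely many points and add the points to $D$.
Then, whatever the value of $m$, none of $a_r,a_s,f_r,f_s,g'$ vanishes on a
curve with indices $r,s$.

\begin{theorem}\label{density}
Let $\gamma:(0,l)\to\C$ be any of the curves making up $L\setminus D$,
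parametrized by arc length, and let $g=f_r/f_s$ be its quotient. Then
$\gamma$ is real-analytic, and
\[
\rho(\sigma)=\frac{1}{2\pi}\,|g'(\gamma(\sigma))|
\]
is positive, bounded and real-analytic on $(0,l)$. Let
$[\alpha,\beta]\subset(0,l)$, and let $S_\epsilon$ be the open
$\epsilon$-neighbourhood of $\Gamma=\gamma([\alpha,\beta])$. For each small
enough $\epsilon>0$ there is a number $N_\epsilon$ such that
\[
\#\{z\in S_\epsilon:F_n(z)=0\}=nN_\epsilon+O(1)\qquad(n\to\infty),
\]
and these zeros are simple for large $n$. Moreover
\[
\lim_{\epsilon\to0}N_\epsilon=\int_\alpha^\beta\rho(\sigma)\,d\sigma .
\]
\end{theorem}

\begin{proof}
Let $\tau$ be the parametrization satisfying (\ref{param}). Its speed
$|\tau'|=1/|g'\circ\tau|$ is positive, real-analytic and integrable. Hence
$t\mapsto\int_u^t|\tau'|$ has a real-analytic inverse
$\theta:(0,l)\to(u,v)$, and
\[
\gamma=\tau\circ\theta,\qquad \theta'=2\pi\rho .
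\]
As $g'$ is bounded on the compact set $X_{rs}$, the claims about $\gamma$
and $\rho$ follow. Putting $x=\theta(\alpha)$ and $y=\theta(\beta)$, we have
$\Gamma=\tau([x,y])$ and $\int_\alpha^\beta\rho=(y-x)/2\pi$.

Continue $\tau$ analytically to a complex neighbourhood of $[x,y]$. It is
one-one on this compact interval and $\tau'\neq0$ there, so it is one-one on
a smaller neighbourhood. Let
\[
Q=\{\zeta:x-\eta\leq\Re\zeta\leq y+\eta,\ |\Im\zeta|\leq\eta\}.
\]
For all small enough $\eta$, the map $\tau$ is conformal on a slightly larger
open rectangle, on whose image $a_r,a_s,f_s$ do not vanish and
$|f_q/f_s|<1$ for $q\neq r,s$. The identity $g(\tau(\zeta))=e^{i\zeta}$
persists by analytic continuation. So with $z=\tau(\zeta)$ we have
\[
\frac{F_n(z)}{a_r(z)f_s(z)^n}=e^{in\zeta}-\phi_n(\zeta),\qquad
\phi_n(\zeta)=-\frac{a_s(z)}{a_r(z)}
-\sum_{q\neq r,s}\frac{a_q(z)}{a_r(z)}
\left(\frac{f_q(z)}{f_s(z)}\right)^n .
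\]
The last sum tends to $0$ uniformly near $Q$, so Lemma~\ref{contract}
applies. For large $n$ the zeros of $F_n$ in $\tau(Q)$ are therefore simple,
and they are precisely the points
\begin{equation}\label{zeros}
\tau(\zeta_k),\qquad \zeta_k=2\pi k/n+O(1/n).
\end{equation}

Since $S_\epsilon\subseteq\tau(Q)$ for small $\epsilon$, it remains to decide
which of these points lie in $S_\epsilon$. The function
$d(\zeta)=\dist(\tau(\zeta),\Gamma)$ is Lipschitz on $Q$ and vanishes on
$[x,y]$. For real $t$ slightly greater than $y$ we have
$d(t)=|\tau(t)-\tau(y)|$. Indeed a nearest point $\tau(t')\in\Gamma$ has $t'$
close to $y$, because $\tau$ is one-one. For such $t'$ the chord
$\tau(t)-\tau(t')$ makes an acute angle with $\tau'(t')$, so it shortens as
$t'$ increases to $y$. It follows that $d'(t)\to|\tau'(y)|$ as
$t\downarrow y$, and likewise $d'(t)\to-|\tau'(x)|$ as $t\uparrow x$. We may
therefore suppose $\eta$ chosen so that $|d'|$ is bounded away from $0$ on
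$[x-\eta,x)$ and $(y,y+\eta]$.

For small $\epsilon$ the real points of $Q$ with $d<\epsilon$ now form an
interval $(x_\epsilon,y_\epsilon)$, which shrinks to $[x,y]$ as
$\epsilon\to0$. Since $d(\zeta_k)=d(\Re\zeta_k)+O(1/n)$, an integer $k$
labels a zero in $S_\epsilon$ exactly when
$2\pi k/n\in(x_\epsilon,y_\epsilon)$, unless $2\pi k/n$ is within $O(1/n)$ of
$x_\epsilon$ or $y_\epsilon$. There are $O(1)$ such exceptions. This proves
the count with $N_\epsilon=(y_\epsilon-x_\epsilon)/2\pi$, which tends to
$(y-x)/2\pi$.
\end{proof}

\begin{corollary}\label{limit}
Each point of $L\cup Z$ is the limit of a sequence $z_n$ with $F_n(z_n)=0$
for all large $n$. Each other point of $R$ has a neighbourhood free of zeros
of $F_n$ for all large $n$.
\end{corollary}

\begin{proof}
Theorem~\ref{location} settles the points outside $L$, and (\ref{zeros})
settles those of $L\setminus D$. The set of limits is closed and $D$ is
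finite, so only the isolated points $p$ of $L$ remain. A small punctured
disc about $p$ is connected, and so lies in a single $U_r$. As $p\in L$, we
have $|f_s(p)|=|f_r(p)|=\max_q|f_q(p)|$ for some $s\neq r$. If this number
were positive, $|f_s/f_r|$ would have a strict local maximum at $p$, which
is impossible. Hence every $f_q$ vanishes at $p$, and $F_n(p)=0$ for all
$n\geq1$.
\end{proof}

\section{Spectrum of the Lengthened Graph}

We now pass to the general matrix model of \cite{DI}. Let $J$ be the
$N\times N$ matrix of entries between junction vertices. For $1\leq i\leq h$
the $i$th channel is a directed path of $ne_i$ further vertices, entered from
a junction vertex $p_i$ and leading to a junction vertex $q_i$. Its vertices
have diagonal entry $\alpha_i$. Its edges, including those from $p_i$ and to
$q_i$, have weight $\beta_i\neq0$. Call the resulting matrix $A^{(n)}$, and
put
\[
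w_i(z)=\left(\frac{z-\alpha_i}{\beta_i}\right)^{e_i},\qquad
f_s=\prod_{i\in s}w_i\quad\mbox{for }s\subseteq H=\{1,\dots,h\}.
\]
The next formula is from \cite{DI}; we derive it by a Schur complement.

\begin{theorem}\label{det}
There are polynomials $a_s$ of degree at most $N$, independent of $n$, such
that $a_H(z)=\det(zI-J)$ and
\[
\det(zI-A^{(n)})=\Big(\prod_{i}\beta_i^{ne_i}\Big)
\sum_{s\subseteq H}a_s(z)f_s(z)^n .
\]
\end{theorem}

\begin{proof}
We may assume that $z\neq\alpha_i$ for all $i$. The block of $zI-A^{(n)}$
belonging to the $i$th channel is upper bidiagonal. Its determinant is
$\beta_i^{ne_i}w_i^n$, and the top right entry of its inverse is
$\beta_i^{-1}w_i^{-n}$. Eliminating these blocks gives
\[
\det(zI-A^{(n)})=\Big(\prod_i\beta_i^{ne_i}w_i^n\Big)
\det\Big(zI-J-\sum_i\beta_iw_i^{-n}E_i\Big),
\]
where $E_i$ has a $1$ in position $(p_i,q_i)$ and zeros elsewhere. The
polynomial $\det(zI-J-\sum_i\beta_ix_iE_i)$ has degree at most one in each
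$x_i$, so it can be written as $\sum_sa_s(z)\prod_{i\notin s}x_i$. Now put
$x_i=w_i^{-n}$.
\end{proof}

Discard the terms with $a_s=0$. If only $s=H$ remains, the spectrum consists
of the $\alpha_i$ and the eigenvalues of $J$. Otherwise take $R=\C$ and list
$H$ first. For $s\neq H$ we have $\deg f_s<\deg f_H$ and
$\deg a_s\leq\deg a_H$, so Hypothesis 1 holds and Theorem~\ref{location}
applies with $B=\C$. Thus the eigenvalues of $A^{(n)}$ approach $L$, except
for a fixed number that converge to the finite set $Z$. When Hypotheses 2 and
3 hold as well, Theorems~\ref{structure} and \ref{density} give the limiting
curves and the density of the eigenvalues along them.

\section{An Example}

The densities can be read off from the functions $f_r$ without
parametrizing the curves. We illustrate this with one of the graphs in
\cite{DI}.

\begin{example}
Take a single junction vertex with diagonal entry $b$, and two channels with
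$e_1=e_2=1$ and $\alpha_1\neq\alpha_2$. The eigenvalues are the zeros of
\[
F_n=(z-b)(w_1w_2)^n-\beta_1w_2^n-\beta_2w_1^n .
\]
The moduli of $w_1w_2$, $w_2$ and $w_1$ all agree only where the circles
$|w_1|=1$ and $|w_2|=1$ meet, and the three hypotheses hold. On the part of
the circle $|z-\alpha_i|=|\beta_i|$ lying outside the other circle, the
density is $1/(2\pi|\beta_i|)$. The remaining curves make up the set
$|w_1|=|w_2|<1$. There $g=w_1/w_2$, and the density is
\[
\frac{1}{2\pi}\left|\frac{g'(z)}{g(z)}\right|
=\frac{|\alpha_1-\alpha_2|}{2\pi\,|z-\alpha_1|\,|z-\alpha_2|}.
\]
Finally $Z=\{b\}$ if $b$ lies outside both circles, and $Z$ is empty
otherwise.
\end{example}

\begin{thebibliography}{99}

\bibitem{BKW} S. Beraha, J. Kahane and N. J. Weiss, Limits of zeros of
recursively defined families of polynomials, in \emph{Studies in Foundations
and Combinatorics} (G.-C. Rota, ed.), Academic Press, 1978, 213--232.

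\bibitem{BBCKK} M. Biskup, C. Borgs, J. T. Chayes, L. J. Kleinwaks and
R. Koteck\'y, Partition function zeros at first-order phase transitions: a
general analysis, \emph{Comm. Math. Phys.} 251 (2004), 79--131;
arXiv:math-ph/0304007.

\bibitem{BGM} A. B\"ottcher, S. M. Grudsky and E. A. Maksimenko, Inside the
eigenvalues of certain Hermitian Toeplitz band matrices, \emph{J. Comput.
Appl. Math.} 233 (2010), 2245--2264.

\bibitem{DI} E. B. Davies and P. A. Incani, Spectral properties of matrices
associated with some directed graphs, \emph{Proc. London Math. Soc.} (3) 100
(2010), 55--90; arXiv:0802.1477.

\bibitem{Er} A. Eremenko, Zeros and coefficients, notes, Purdue University,
2015.

\bibitem{Forster} O. Forster, \emph{Lectures on Riemann Surfaces}, Springer,
1981.

\bibitem{HM} R. O. Hryniv and Ya. V. Mykytyuk, Asymptotics of zeros for some
entire functions, arXiv:math/0410420.

\bibitem{SS} J. Salas and A. D. Sokal, Transfer matrices and
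partition-function zeros for antiferromagnetic Potts models I, \emph{J.
Statist. Phys.} 104 (2001), 609--699; arXiv:cond-mat/0004330.

\bibitem{Sj} J. Sj\"ostrand, Counting zeros of holomorphic functions of
exponential growth, arXiv:0910.0346.

\bibitem{Sokal} A. D. Sokal, Chromatic roots are dense in the whole complex
plane, \emph{Combin. Probab. Comput.} 13 (2004), 221--261;
arXiv:cond-mat/0012369.

\end{thebibliography}

\end{document}
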